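\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true, allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem}
\newtheorem*{mainc}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Knots whose groups have no small non-abelian quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the order of the smallest non-abelian quotient of a knot group is not bounded by any polynomial in the crossing number. There are nontrivial knots with at most $n$ crossings for which this order is at least $\exp(c\sqrt{n\log n})$, so Kuperberg's conditional upper bound $\exp(n^{O(1)})$ has the correct form. We also give a superpolynomial lower bound for the size of the smallest quandle that colours a knot.
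\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the size of the finite objects needed to tell a knot from the unknot. Let $K$ be a nontrivial knot in $S^3$, with exterior $E(K)$, group $\pi_K=\pi_1E(K)$ and crossing number $c(K)$. Three natural quantities are

\begin{itemize}
\item The least order $R(K)$ of a non-abelian quotient of $\pi_K$. This is the least degree of a regular covering of $E(K)$ that is not cyclic.
\item The least size $Q(K)$ of a quandle by which $K$ has a non-constant colouring.
\item The least degree $D(K)$ of a connected covering of $E(K)$, regular or not, that is not cyclic.
\end{itemize}

They are finite because knot groups are residually finite \cite{H}. We write $R(n)$, $Q(n)$ and $D(n)$ for their maxima over the nontrivial knots with $c(K)\leq n$.

The problem of estimating such functions goes back to Broaddus \cite{Br}. He gave an explicit bound for $D(K)$ when the JSJ decomposition of $E(K)$ is linear, and conjectured that it could be drastically improved. Kuperberg \cite[Theorem 5.1]{K} proved that
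\[
R(n)\leq \exp\big(n^{O(1)}\big)
\]
under the generalized Riemann hypothesis (GRH), and gave a doubly exponential bound without it. His quotients come from representations in $SL(2,\mathbb Z/p)$, and they are the certificates in his proof that knottedness is in NP under GRH. Morris \cite{Mo} improved the bound and removed GRH for knots with nontrivial Alexander polynomial, and Baldwin and Sivek \cite{BS} have obtained bounds like Kuperberg's from a weaker hypothesis. In practice very small objects suffice: Fish, Lisitsa and Stanovsk\'y \cite{FLS} recognize knots by searching through quandles, and report that quandles of size at most $47$ colour all the alternating knots with $12$ crossings.

These results leave open whether $R(n)$ and $Q(n)$ grow polynomially. The torus knots $T(2,p)$ give linear lower bounds, and we know of no earlier superpolynomial one. Our main result settles the question for $R(n)$.

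\begin{main}
As $n\to\infty$, $\;R(n)\geq\exp\Big(\big(\tfrac1{\sqrt6}-o(1)\big)\sqrt{n\log n}\Big)$.
\end{main}

This bound is unconditional and the knots are explicit. Together with Kuperberg's theorem it gives:

\begin{mainc}
Under GRH, $R(n)=\exp(n^{\Theta(1)})$. Unconditionally, the prime $p$ in Kuperberg's certificate for a knot with at most $n$ crossings may need $\Omega(\sqrt{n\log n})$ digits.
\end{mainc}

A small quandle can generate a very large group, so the main theorem says little about $Q(n)$. Combining our construction with a consequence of the classification of finite simple groups we obtain:

\begin{main}
For all large $n$, $\;Q(n)>\exp\big(\tfrac15(n\log n)^{1/4}\big)$.
\end{main}

The starting point is that every finite non-abelian quotient of the group of $T(2,p)$ has order divisible by $p$. We would like a knot that imposes this condition for many primes at once, at a cost in crossings comparable to the sum of the primes. A connected sum will not do, since it has all the quotients of each summand. Instead we tie the torus knots into an unknot along a Brunnian pattern, so that a representation that is abelian on one of them is abelian on the whole knot group.

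The ingredients have appeared in other settings. Pushing fingers of an unknot along a Brunnian system of arcs is the way Askitas and Kalfagianni \cite{AK} produce knots adjacent to the unknot. Brunnian words of quadratic length are studied in \cite{GG}, and nested commutators are used in \cite{BM} to impose many conditions at once on the finite quotients of a free group. A lower bound of a similar shape for a different quantity, the degree of a special covering of the Dehn complex of an alternating link, is stated in \cite{BF}.

\medskip

Two questions are left open. We do not know the right exponent: is $\log R(n)=n^{1/2+o(1)}$? And we do not decide whether $D(n)$ is polynomial. We show only that, for our knots, a non-cyclic covering of polynomial degree would have to involve a large alternating group.

\bigskip

{\sl Plan of the paper}.

\bigskip

Section 1 associates a link to each pure braid, and uses it to build a knot with prescribed companions and few crossings. Section 2 takes the companions to be torus knots and proves the lower bounds. It ends by showing that, under GRH, superpolynomial growth can only come from knots with trivial Alexander polynomial. Logarithms are natural unless a base is indicated, and $G'$ is the commutator subgroup of $G$.

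\section{Braids and satellites}

A pure braid is \textit{Brunnian} if it becomes trivial when any one of its strands is deleted. We will use two classical facts about braids (see \cite{Bi}). The first is that the Artin action of the braid group on $r$ strands on the free group of rank $r$ is faithful. The second is that the pure braids
\[
y_j=\sigma_1\cdots\sigma_{j-1}\,\sigma_j^2\,\sigma_{j-1}^{-1}\cdots\sigma_1^{-1},\qquad 1\leq j\leq r-1,
\]
in which the first strand goes around strand $j+1$, freely generate a free group.

\begin{lemma}\label{braid}
For each $k\geq0$ there is a nontrivial Brunnian braid with $2^k+1$ strands and fewer than $4^{k+1}$ crossings.
\end{lemma}

\begin{proof}
Define words $w_k$ in $2^k$ letters by $w_0=y_1$ and
\[
w_{k+1}=\big[\,w_k(y_1,\dots,y_m),\;w_k(y_{m+1},\dots,y_{2m})\,\big],\qquad m=2^k .
\]
Nontrivial words in disjoint sets of free generators do not commute, so all the $w_k$ are nontrivial. By induction, $w_k$ becomes trivial when any one of its letters is set equal to $1$. Deleting strand $j+1$ kills $y_j$, and deleting the first strand kills all the $y_j$, so $w_k$ is Brunnian.

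Let $b_k$ be the length of $w_k$ in the generators $\sigma_i^{\pm1}$. The braid $y_{m+j}$ is obtained from $y_j$ by adding $m$ to the index of each $\sigma_i$ and then conjugating by $\sigma_1\cdots\sigma_m$. So the second entry of the commutator has length at most $b_k+2m$, and $b_{k+1}\leq4b_k+2^{k+2}$. As $b_0=2$, it follows that $b_k\leq4^{k+1}-2^{k+1}$.
\end{proof}

Given a pure braid $\beta$ with $r$ strands, we define a link $L(\beta)=U\cup\eta_1\cup\dots\cup\eta_r$ as in figure \ref{link}. Draw $\beta$ vertically and replace each strand by two strands that are parallel in the diagram. This doubling is a homomorphism of braid groups. Number the new strands $1,\dots,2r$ from left to right. The knot $U$ is formed by adding the following arcs, which create no crossings:
\begin{itemize}
\item for $1\leq i\leq r$, a cap joining the top ends of strands $2i-1$ and $2i$;
\item for $1\leq i<r$, a cup joining the bottom ends of strands $2i$ and $2i+1$;
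\item a \textit{long arc} joining the bottom ends of strands $1$ and $2r$, which goes up the left side of the diagram, passes above all the caps and comes down the right side.
\end{itemize}
Strands $2i-1$ and $2i$ together with their cap form the $i$-th \textit{finger}. The component $\eta_i$ is a small circle around the $i$-th cap and the piece of the long arc above it. The $\eta_i$ bound disjoint discs, and $U$ crosses each of these discs twice, in opposite directions.

\begin{figure}[h!]
\centering
\begin{tikzpicture}[thick,over/.style={preaction={draw=white,line width=4pt}}]
\foreach \x in {1.5,3.5,5.5} \draw (\x,1.65) arc (-90:90:0.15 and 0.45);
\foreach \x in {1,3,5} \draw[over] (\x,1) -- (\x,1.4) arc (180:0:0.5) -- (\x+1,1);
\draw[over] (1,0) arc (0:-180:0.5) -- (0,1.8) arc (180:90:0.5) -- (6.5,2.3)
   arc (90:0:0.5) -- (7,0) arc (0:-180:0.5);
\foreach \x in {2,4} \draw (\x,0) arc (180:360:0.5);
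\foreach \x/\n in {1.5/1,3.5/2,5.5/3}{
  \draw[over] (\x,2.55) arc (90:270:0.15 and 0.45);
  \node at (\x,2.8) {$\eta_{\n}$};}
\draw (0.6,0) rectangle (6.4,1);
\node at (3.5,0.5) {double of $\beta$};
\node at (-0.35,1) {$U$};
\end{tikzpicture}
\caption{The link $L(\beta)$ for $r=3$.}
\label{link}
\end{figure}

\begin{lemma}\label{sub}
If $\beta$ is Brunnian, then $L(\beta)-\eta_i$ is a trivial link for each $i$.
\end{lemma}

\begin{proof}
The $i$-th finger, together with a short arc joining its two bottom ends, bounds a narrow disc whose interior meets $L(\beta)$ only in $\eta_i$. Once $\eta_i$ is erased we can retract the finger across this disc. The result is the link associated to $\beta$ with its $i$-th strand deleted, that is, to a trivial braid.

For a trivial braid, $U$ is a simple closed curve in the plane of the diagram. The disc that it bounds in this plane misses the $\eta_j$, because each $\eta_j$ crosses the plane above the long arc and inside a finger, and both places are outside $U$. So $U$ is an unknot split from the $\eta_j$, and these form a trivial link.
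\end{proof}

\begin{lemma}\label{nontrivial}
If $L(\beta)$ is a trivial link, then $\beta$ is the trivial braid.
\end{lemma}

\begin{proof}
By hypothesis the group $\pi$ of $L(\beta)$ is free and every longitude is trivial in $\pi$. We compute with the Wirtinger presentation. Draw each $\eta_i$ with its left half passing over $U$ and its right half passing under $U$. Let $a_0,\dots,a_r$ be the meridians of the pieces of the long arc, from left to right. Let $u_i$ and $v_i$ be the meridians at the top of strands $2i-1$ and $2i$, and let $m_i$ be the meridian of the left half of $\eta_i$. For a suitable orientation of $\eta_i$,
\[
a_i=m_ia_{i-1}m_i^{-1},\qquad v_i=m_iu_im_i^{-1}.
\]
The longitude of $\eta_i$ is conjugate to $(a_iv_i^{-1})^{\pm1}$. As it is trivial, $v_i=a_i$, and therefore $u_i=a_{i-1}$.

The subgroup generated by $a_0,m_1,\dots,m_r$ is free and maps onto $H_1(\pi)\cong\mathbb Z^{r+1}$, so these $r+1$ elements are a basis for it. The $a_i$ are the conjugates of $a_0$ by the distinct elements $m_i\cdots m_1$ of $\langle m_1,\dots,m_r\rangle$, so $a_0,\dots,a_r$ are a basis of a free group $A$.

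Orient $U$ so that the standard generators of the punctured disc at the top of the doubled braid are $u_1,v_1^{-1},\dots,u_r,v_r^{-1}$. The loop around both strands of the $i$-th finger is then
\[
x_i=u_iv_i^{-1}=a_{i-1}a_i^{-1}.
\]
Observe that $a_0,x_1,\dots,x_r$ is another basis of $A$.

Now follow the braid downwards. When a finger passes under another, its two meridians are conjugated by the same element, which is the loop around the upper finger at that level or its inverse. So the meridians at the bottom of the $i$-th finger are $\ell_iu_i\ell_i^{-1}$ and $\ell_iv_i\ell_i^{-1}$ for some $\ell_i\in\langle x_1,\dots,x_r\rangle$. The loops around the fingers change by the Wirtinger rules for $\beta$ itself, so $x_i\mapsto\ell_ix_i\ell_i^{-1}$ is the Artin automorphism of $\beta$.

The long arc and the cups give the relations
\[
\ell_1a_0\ell_1^{-1}=a_0,\qquad \ell_ia_i\ell_i^{-1}=\ell_{i+1}a_i\ell_{i+1}^{-1}\quad(1\leq i<r).
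\]
The centralizer of $a_i$ in $A$ is $\langle a_i\rangle$, so $\ell_1$ is a power of $a_0$ and $\ell_i^{-1}\ell_{i+1}$ is a power of $a_i$. But all the $\ell_i$ lie in the kernel of the map $A\to\mathbb Z$ that sends each $a_j$ to $1$. Hence all the $\ell_i$ are trivial, and so is $\beta$.
\end{proof}

Let $J_1,\dots,J_r$ be knots. Define $K(\beta;J_1,\dots,J_r)$ to be the knot obtained from $U$ by tying, for each $i$, the two strands that pass through $\eta_i$ into two parallel copies of $J_i$ with framing zero. This is the standard operation of infection, or splicing \cite{COT,Bu}. The exterior of the resulting knot is
\[
E(L(\beta))\cup E(J_1)\cup\dots\cup E(J_r),
\]
where $E(J_i)$ is glued to the boundary torus around $\eta_i$, with the longitude of $J_i$ matched to the meridian of $\eta_i$ and the meridian of $J_i$ matched to the longitude of $\eta_i$. Taking $J_i$ to be the unknot amounts to erasing $\eta_i$.

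\begin{proposition}\label{all}
Let $\beta$ be a nontrivial Brunnian braid, let $J_1,\dots,J_r$ be nontrivial knots and let $K=K(\beta;J_1,\dots,J_r)$. Then:
\begin{enumerate}
\item Each $\pi_{J_i}$ embeds in $\pi_K$, with image in $\pi_K'$. In particular $K$ is nontrivial.
\item If a homomorphism $\rho:\pi_K\to G$ has non-abelian image, then $\rho(\pi_{J_i})$ is non-abelian for every $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Suppose that the torus around $\eta_i$ is not $\pi_1$-injective in $E(L(\beta))$. By the loop theorem it has a compressing disc. The boundary of this disc is null-homologous in $E(\eta_i)$, so it is a longitude. Thus $\eta_i$ is an unknot split from $L(\beta)-\eta_i$, and by Lemma \ref{sub} the link $L(\beta)$ is trivial. This contradicts Lemma \ref{nontrivial}.

As $J_i$ is nontrivial, the same torus is $\pi_1$-injective in $E(J_i)$. So $\pi_K$ is an iterated amalgamated product, and its factors $\pi_{J_i}$ embed in it. The group $\pi_{J_i}$ is generated by conjugates of its meridian. This meridian is a loop around two oppositely oriented strands of $K$, so it lies in $\pi_K'$.

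2. Suppose that $\rho(\pi_{J_i})$ is abelian, and let $Y$ be the closure of $E(K)-E(J_i)$. By van Kampen's theorem $\rho$ factors through the pushout of
\[
\pi_1Y\longleftarrow\pi_1\partial E(J_i)\longrightarrow H_1(E(J_i))\cong\mathbb Z .
\]
The map on the right kills the longitude and sends the meridian to a generator. So this pushout is the group of the knot $K_0$ obtained by replacing $J_i$ with the unknot in the definition of $K$. By Lemma \ref{sub}, the longitude of $U$ bounds a disc in $E(L(\beta)-\eta_i)$, and this manifold is contained in $E(K_0)$. Therefore $K_0$ is the unknot and the image of $\rho$ is cyclic.
\end{proof}

\section{Bounds for quotients and colourings}

We now choose the companions. For an odd prime $p$, the torus knot $T(2,p)$ has group $\langle x,y\mid x^2=y^p\rangle$.

\begin{lemma}\label{torus}
Every finite non-abelian quotient of the group of $T(2,p)$ has order divisible by $p$.
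\end{lemma}

\begin{proof}
The element $y^p=x^2$ is central. In a finite quotient of order prime to $p$, $y$ is a power of $y^p$, so $y$ commutes with $x$.
\end{proof}

Example. The group of $T(2,p)$ maps onto the dihedral group of order $2p$, so $R(T(2,p))=2p$. The group of $T(2,3)\#T(2,5)\#\cdots\#T(2,p)$ maps onto that of the trefoil, so for this knot $R=6$.

\begin{theorem}\label{primes}
There is a constant $C$ such that, for every set $P$ of $s\geq2$ odd primes, there is a nontrivial knot $K_P$ with the following properties:
\begin{enumerate}
\item $c(K_P)\leq6\sum_{p\in P}p+80s^2$.
\item $\pi_{K_P}$ is generated by at most $Cs$ meridians.
\item If $G$ is a finite non-abelian quotient of $\pi_{K_P}$, then $G'$ is non-abelian and its order is divisible by every prime in $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k\geq0$ be least such that $r=2^k+1\geq s$, so $r\leq2s$. Take the braid $\beta$ of Lemma \ref{braid}, which has fewer than $16s^2$ crossings. Let $J_1,\dots,J_r$ be the knots $T(2,p)$ with $p\in P$, followed by $r-s$ trefoils, and put $K_P=K(\beta;J_1,\dots,J_r)$. This knot is nontrivial by Proposition \ref{all}.

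1. The double of $\beta$ has fewer than $64s^2$ crossings. The usual diagram of $T(2,p)$, opened into an arc, has $p$ crossings and writhe $\pm p$. Doubling it gives $4p$ crossings, and correcting the framing takes $p$ full twists, which add $2p$ crossings. So each $p\in P$ contributes $6p$ crossings, and the extra trefoils contribute at most $18s\leq9s^2$.

2. The group of a knot is generated by the meridians at the local maxima of a diagram. The doubled braid has no maxima. Draw the $p$ crossings of $T(2,p)$ in one vertical column and the $p$ correcting twists in another. Then the number of maxima near each cap is bounded independently of $p$, so the diagram has $O(r)=O(s)$ maxima.

3. By Proposition \ref{all}, the image of each $\pi_{J_i}$ is a non-abelian subgroup of $G'$. Now apply Lemma \ref{torus}.
\end{proof}

We will use the prime number theorem in the forms
\[
\#\{p\leq x\}\sim\frac{x}{\log x},\qquad\sum_{p\leq x}p\sim\frac{x^2}{2\log x},\qquad\sum_{p\leq x}\log p\sim x .
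\]

\begin{theorem}\label{R}
As $n\to\infty$, $\;R(n)\geq\exp\Big(\big(\tfrac1{\sqrt6}-o(1)\big)\sqrt{n\log n}\Big)$.
\end{theorem}

\begin{proof}
Fix $0<\theta<1/\sqrt6$ and let $P$ be the set of odd primes up to $x=\theta\sqrt{n\log n}$. Since $2\log x\sim\log n$, we have $\sum_{p\in P}p\sim\theta^2n$ and $s^2=O(n/\log n)$. Thus $c(K_P)\leq(6\theta^2+o(1))n$, which is at most $n$ when $n$ is large. By Theorem \ref{primes},
\[
R(K_P)\geq\prod_{p\in P}p=\exp\big((\theta+o(1))\sqrt{n\log n}\big).
\]
The result follows by letting $\theta$ tend to $1/\sqrt6$.
\end{proof}

\begin{corollary}
Under GRH, $R(n)=\exp(n^{\Theta(1)})$. Unconditionally, for all large $n$ there is a nontrivial knot with at most $n$ crossings whose group has no non-abelian representation in $GL(d,\mathbb F_q)$ unless $d^2\log q\geq\frac25\sqrt{n\log n}$.
\end{corollary}

\begin{proof}
The first statement combines Theorem \ref{R} with Kuperberg's upper bound. The second holds because $|GL(d,\mathbb F_q)|<q^{d^2}$ and $\frac25<\frac1{\sqrt6}$.
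\end{proof}

The case $d=2$ is the statement about certificates in the introduction.

\medskip

We turn to permutation representations and quandles. The next fact is the case of simple groups in Mar\'oti's bound for the orders of primitive groups \cite[Theorem 1.1]{Ma}, which depends on the classification of finite simple groups.

\begin{quote}
$(*)$ Let $S$ be a finite non-abelian simple group with a proper subgroup of index at most $N$. If $S$ is not an alternating group or one of $M_{11},M_{12},M_{23},M_{24}$, then $|S|<N^{1+\log_2N}$.
\end{quote}

For large $n$, let $P_n$ consist of the odd primes up to $\frac14\sqrt{n\log n}$ and one prime between $n/24$ and $n/12$, and let $K_n=K_{P_n}$. The estimates above give $c(K_n)\leq(\frac38+\frac12+o(1))n$. So for large $n$,
\begin{equation}\label{est}
c(K_n)\leq n,\qquad|P_n|=O\big(\sqrt{n/\log n}\big),\qquad\prod_{p\in P_n}p\geq\exp\big(\tfrac18\sqrt{n\log n}\big).
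\end{equation}
Put $N=\exp\big(\frac15(n\log n)^{1/4}\big)$.

\begin{lemma}\label{alt}
Let $n$ be large, and let $M$ be a non-abelian quotient of $\pi_{K_n}$ that acts faithfully on at most $N$ points. Then $M$ has a quotient $G$ such that $G'$ is the only minimal normal subgroup of $G$, and $G'\cong(A_k)^t$ for some $k\geq n/24$ and $t\geq1$.
\end{lemma}

\begin{proof}
Let $G$ be a non-abelian quotient of $M$ of least order. Every nontrivial normal subgroup of $G$ contains $G'$. So $G'$ is the only minimal normal subgroup, and $G'\cong S^t$ for a simple group $S$. By Theorem \ref{primes}, $S$ is non-abelian and its order is divisible by all the primes in $P_n$.

Choose a subgroup $H$ of $M$ of least order among those that map onto $S$. The stabilizer in $H$ of a point moved by $H$ is a proper subgroup of index at most $N$. By the choice of $H$, its image in $S$ is again a proper subgroup, of index at most $N$. On the other hand, by \eqref{est},
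\[
N^{1+\log_2N}\leq\exp\big(3(\log N)^2\big)=\exp\big(\tfrac3{25}\sqrt{n\log n}\big)<|S| .
\]
For large $n$ the group $S$ is too big to be a Mathieu group, so $S\cong A_k$ by $(*)$. Its order has a prime factor that is at least $n/24$, so $k\geq n/24$.
\end{proof}

\begin{remark}
The monodromy group of a connected non-cyclic covering of a knot exterior is non-abelian. So for every such covering of $E(K_n)$ of degree at most $N$, the monodromy group has a composition factor $A_k$ with $k\geq n/24$.
\end{remark}

Recall that a \textit{quandle} is a set $X$ with an operation $*$ such that $a*a=a$ and each map $\lambda_a:b\mapsto a*b$ is an automorphism of $(X,*)$. A \textit{colouring} of an oriented knot diagram assigns an element of $X$ to each arc, so that if an over-arc has colour $a$ and the under-arc on its right has colour $b$, then the under-arc on its left has colour $a*b$. The following lemma is well known.

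\begin{lemma}\label{quandle}
A non-constant colouring of $K$ by a finite quandle $X$ gives a homomorphism from $\pi_K$ onto a non-abelian group $M$ of permutations of $X$, generated by some of the $\lambda_a$. The image of a meridian has at most $|X|$ conjugates in $M$.
\end{lemma}

\begin{proof}
Every automorphism $\phi$ of $X$ satisfies $\phi\lambda_a\phi^{-1}=\lambda_{\phi(a)}$. In particular $\lambda_{a*b}=\lambda_a\lambda_b\lambda_a^{-1}$, so sending the meridian of an arc of colour $a$ to $\lambda_a$ respects the Wirtinger relations. The same identity shows that each conjugate of $\lambda_a$ in the image $M$ is some $\lambda_b$. The meridians are all conjugate, so if $M$ were abelian they would have the same image. Then $a*b=\lambda_b(b)=b$ at every crossing, and the colouring would be constant.
\end{proof}

\begin{theorem}\label{Q}
For all large $n$, $\;Q(n)\geq Q(K_n)>\exp\big(\tfrac15(n\log n)^{1/4}\big)$.
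\end{theorem}

\begin{proof}
Suppose that a quandle with at most $N$ elements gives a non-constant colouring of $K_n$. Take $M$ as in Lemma \ref{quandle} and $G$ as in Lemma \ref{alt}, and let $g\in G$ be the image of a meridian. Then $g$ has at most $N$ conjugates, and $G=G'\langle g\rangle$.

As $G'\cong(A_k)^t$ is a minimal normal subgroup, $g$ permutes its $t$ factors cyclically. An element of $G'$ that commutes with $g$ is therefore determined by its first coordinate, and so $g$ has at least $|A_k|^{t-1}$ conjugates. Since $|A_k|>N$, we get $t=1$. The centralizer of $G'$ in $G$ is normal and does not contain $G'$, so it is trivial. Hence $A_k\leq G\leq\operatorname{Aut}(A_k)=S_k$.

Let $m$ be the number of points of $\{1,\dots,k\}$ moved by $g$. By Theorem \ref{primes}, the transitive group $G$ is generated by at most $C|P_n|$ conjugates of $g$. Each point is moved by one of them, so by \eqref{est}
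\[
m\geq\frac{k}{C|P_n|}\geq\sqrt n
\]
when $n$ is large.

Consider $g$ as a permutation of these $m$ points. It has at most $m/2$ cycles, and a permutation that commutes with it is determined by the image of one point from each cycle. So $g$ has at least $m!/m^{m/2}\geq(\sqrt m/e)^m$ conjugates in $S_k$, and at least half as many in $G$. For large $n$ this exceeds $2^{\sqrt n}>N$, a contradiction.
\end{proof}

The knots $K_P$ have trivial Alexander polynomial, since they are obtained from the unknot by infections with winding number zero. To finish, we observe that under GRH this cannot be avoided. We use the theorem of Lagarias--Odlyzko and Weinberger, in the form given in \cite[Theorem 3.2]{K}: under GRH, an irreducible $f\in\mathbb Z[t]$ of degree $d\geq1$, with coefficients at most $B$ in absolute value, has a root modulo some prime bounded by a polynomial in $d$ and $\log B$.

\begin{proposition}
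Assume GRH. If $K$ has nontrivial Alexander polynomial, then $R(K)$ and $Q(K)$ are at most $c(K)^{O(1)}$.
\end{proposition}

\begin{proof}
Let $n=c(K)$. The Alexander matrix of a minimal diagram is an $n\times n$ matrix in which each crossing contributes the terms $1-t$, $t$ and $-1$ to one row. All its minors of size $n-1$ equal the Alexander polynomial $\Delta$ up to factors $\pm t^j$. Normalize $\Delta$ so that $\Delta\in\mathbb Z[t]$ and $\Delta(0)\neq0$. Then $\Delta$ has degree less than $n$, and the absolute values of its coefficients add up to at most $4^n$. Let $h\in\mathbb Z[t]$ be an irreducible factor of positive degree. Its Mahler measure is at most that of $\Delta$, so its coefficients are at most $8^n$ in absolute value.

Put $a=h(0)$ and $f(t)=h(a^2t)/a$. This is an irreducible integer polynomial with coefficients of size $\exp(O(n^2))$, so it has a root $u$ modulo a prime $p\leq n^{O(1)}$. Since $f(0)=1$ and $f\equiv1\pmod a$, the element $\tau=a^2u$ is a nonzero root of $\Delta$ in $\mathbb F_p$.

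At $t=\tau$ the Alexander matrix has nullity at least $2$ over $\mathbb F_p$. So $K$ has a non-constant colouring by the quandle $\mathbb F_p$ with $x*y=(1-\tau)x+\tau y$, and $Q(K)\leq p$. By Lemma \ref{quandle}, $\pi_K$ maps onto a non-abelian group of affine transformations of $\mathbb F_p$, so $R(K)<p^2$.
\end{proof}

\end{document}
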